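\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\boxto}{\mathrel{\Box\kern-1.5pt\raise1pt\hbox{$\mathord{\rightarrow}$}}}
\newcommand{\diamondto}{\mathrel{\Diamond\kern-1.5pt\raise1pt\hbox{$\mathord{\rightarrow}$}}}
\newcommand{\sn}{{\sim}}
\newcommand{\eqv}{\dashv\vdash}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sys}{\mathbb{N}4\mathbb{CK}}

\begin{document}

\title{A short completeness proof for the paraconsistent Nelsonian logic of conditionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We give a short, self-contained proof of Olkhovikov's soundness and strong completeness theorem for the conditional logic $\mathsf{N4CK}$. It rests on one observation about Lindenbaum's lemma: if the set of formulas to be omitted is closed under $\delta\mapsto(\alpha\to\delta)$, then every maximal theory omitting it contains $\alpha$. The two axioms that link would-conditionals with might-conditionals supply closure properties of this kind. Two applications of the observation then yield both frame conditions and both conditional cases of the truth lemma, replacing the four consistency computations originally used for these purposes.
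\end{quote}
\begin{quote}
{\bf Keywords.} conditional logic, Nelson's logic, strong completeness, canonical model, Lindenbaum's lemma
\end{quote}

\section{Introduction}

This paper is concerned with the completeness theorem for $\mathsf{N4CK}$, the conditional logic that G.~Olkhovikov built in \cite{n4ck} on top of Nelson's paraconsistent logic $\mathsf{N4}$. It is the Nelsonian analogue of the classical system $\mathsf{CK}$ of \cite{chellas} and the intuitionistic system $\mathsf{IntCK}$ of \cite{intck}. The main result about it, \cite[Theorem 1]{n4ck}, says that its consequence relation between arbitrary sets of formulas is generated by adding four axiom schemes and three rules to $\mathsf{N4}$. We prove this theorem again, for the same calculus and the same models, without using any result of \cite{n4ck}.

We keep the canonical model of \cite{n4ck}, whose accessibility relations follow the pattern familiar from intuitionistic modal logic \cite{fs,simpson}. The difficulty lies in showing that this model has enough worlds. Each new world must omit one infinite set of formulas and include another, and one normally proves, case by case, that the two demands are compatible. We show that the demand for inclusion can be dropped: a theory that is maximal subject to the omission satisfies it automatically. The nearest precedent known to us is the use of maximal theories by Balbiani, Gao, Gencer and Olivetti \cite{bggo}.

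The plan is as follows. Section \ref{S:prel} fixes the notation. Section \ref{S:basis} proves the form of Lindenbaum's lemma on which the argument depends. Section \ref{S:system} recalls the semantics of $\mathsf{N4CK}$ (Section \ref{sub:sem}) and proves the theorem (Section \ref{sub:ax}). Section \ref{S:other} compares the argument with earlier ones, and Section \ref{S:concl} concludes. Five short formal derivations are written out in Appendix \ref{A:1}.

\section{Preliminaries}\label{S:prel}

We abbreviate Induction Hypothesis by IH. The language $\Lan$ is generated from a countably infinite set $Var$ of letters by the binary connectives $\wedge,\vee,\to,\boxto$ and the strong negation $\sn$. We set
\begin{align*}
\phi\leftrightarrow\psi&:=(\phi\to\psi)\wedge(\psi\to\phi), &
\phi\Rightarrow\psi&:=(\phi\to\psi)\wedge(\sn\psi\to\sn\phi),\\
\phi\Leftrightarrow\psi&:=(\phi\Rightarrow\psi)\wedge(\psi\Rightarrow\phi), &
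\phi\diamondto\psi&:=\sn(\phi\boxto\sn\psi).
\end{align*}
Every Hilbert-style system below extends the positive intuitionistic system $\mathbb{IL}^+$, which consists of modus ponens (MP) and the schemes
\begin{gather*}
\phi\to(\psi\to\phi),\qquad (\phi\to(\psi\to\chi))\to((\phi\to\psi)\to(\phi\to\chi)),\\
(\phi\wedge\psi)\to\phi,\qquad(\phi\wedge\psi)\to\psi,\qquad\phi\to(\psi\to(\phi\wedge\psi)),\\
\phi\to(\phi\vee\psi),\qquad\psi\to(\phi\vee\psi),\\
(\phi\to\chi)\to((\psi\to\chi)\to((\phi\vee\psi)\to\chi)).
\end{gather*}
Given such a system, a formula is \emph{provable} iff it is obtainable from the axioms by the rules. A \emph{theory} is a set of formulas that contains all provable formulas and is closed under MP. A theory is \emph{prime} iff it contains a disjunct of each disjunction in it. Note that $\Lan$ itself counts as a prime theory.

The least theory including $\Gamma$ is denoted by $Th(\Gamma)$. We write $\Gamma\vdash\Delta$ iff $\theta_1\vee\ldots\vee\theta_s\in Th(\Gamma)$ for some $s\geq1$ and some $\theta_1,\ldots,\theta_s\in\Delta$; this is the consequence relation of \cite{n4ck}. Braces around singletons are omitted, and $\alpha\eqv\beta$ means that $\alpha\vdash\beta$ and $\beta\vdash\alpha$. Since only MP is applied to premises, the Deduction Theorem holds:
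\begin{equation}\label{DT}\tag{DT}
\beta\in Th(\Gamma\cup\{\alpha\})\quad\text{iff}\quad\alpha\to\beta\in Th(\Gamma).
\end{equation}
In particular, $\alpha\leftrightarrow\beta$ is provable iff $\alpha\eqv\beta$, and $\alpha\Leftrightarrow\beta$ is provable iff both $\alpha\eqv\beta$ and $\sn\alpha\eqv\sn\beta$.

\section{Propositional basis and its theories}\label{S:basis}

In this section we work in an arbitrary system extending $\mathbb{IL}^+$.

\begin{definition}
Let $\Delta\subseteq\Lan$ and $\alpha\in\Lan$.
\begin{enumerate}
\item $\Delta$ is \emph{directed} iff for all $\delta_1,\delta_2\in\Delta$ there is a $\delta\in\Delta$ such that $\delta_1\vdash\delta$ and $\delta_2\vdash\delta$. (The empty set is allowed.)
\item $\Delta$ \emph{absorbs} $\alpha$ iff for every $\delta\in\Delta$ there is a $\delta'\in\Delta$ such that $\alpha\to\delta\vdash\delta'$.
\end{enumerate}
\end{definition}

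\begin{lemma}\label{L:absorb}
Let a theory $T$ be disjoint from a directed set $\Delta$. Then some prime theory $x\supseteq T$ is disjoint from $\Delta$ and contains every formula absorbed by $\Delta$.
\end{lemma}
\begin{proof}
The union of a non-empty chain of theories is a theory, so Zorn's lemma gives an $x\supseteq T$ which is maximal among the theories disjoint from $\Delta$. By maximality and \eqref{DT},
\begin{equation}\label{E:max}
\text{if }\alpha\notin x,\text{ then }\alpha\to\delta\in x\text{ for some }\delta\in\Delta.
\end{equation}
Such an $\alpha$ is not absorbed by $\Delta$, since otherwise the corresponding $\delta'$ would lie in $x\cap\Delta$. As for primeness, let $\alpha_1,\alpha_2\notin x$. By \eqref{E:max} and directedness, there is a single $\delta\in\Delta$ such that both $\alpha_1\to\delta$ and $\alpha_2\to\delta$ are in $x$. Since $\delta\notin x$, we get $\alpha_1\vee\alpha_2\notin x$.
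\end{proof}

Ignoring absorption, we recover the usual Lindenbaum lemma:

\begin{corollary}\label{C:lind}
If $\Gamma\nvdash\Delta$, then some prime theory includes $\Gamma$ and is disjoint from $\Delta$.
\end{corollary}
\begin{proof}
The non-empty finite disjunctions of members of $\Delta$ form a directed set which is disjoint from $Th(\Gamma)$.
\end{proof}

\section{$\mathsf{N4CK}$ and its completeness}\label{S:system}

\subsection{Semantics}\label{sub:sem}

The notions in this subsection are those of \cite[Section 4.1]{n4ck}.

\begin{definition}\label{D:model}
A \emph{Nelsonian conditional model} $\M=(W,\leq,R,V^+,V^-)$ consists of a non-empty pre-ordered set $(W,\leq)$, two maps $V^+,V^-$ from $Var$ to the upward-closed subsets of $W$, and a family $R$ of binary relations $R_{(X,Y)}$ on $W$, one for each pair $X,Y\subseteq W$. Every relation $S$ in this family satisfies:
\begin{align}
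&\text{if }w\leq w'\text{ and }w\mathrel{S}v,\text{ then }w'\mathrel{S}v'\text{ for some }v'\geq v;\label{c1}\tag{c1}\\
&\text{if }w\mathrel{S}v\text{ and }v\leq v',\text{ then }w'\mathrel{S}v'\text{ for some }w'\geq w.\label{c2}\tag{c2}
\end{align}
\end{definition}

In a model, each formula $\phi$ receives a pair $\|\phi\|=(\phi^+,\phi^-)$, consisting of the set of worlds that \emph{verify} it and the set of worlds that \emph{falsify} it:
\begin{align*}
\|p\|&:=(V^+(p),V^-(p)), & \|\psi\wedge\chi\|&:=(\psi^+\cap\chi^+,\ \psi^-\cup\chi^-),\\
\|\sn\psi\|&:=(\psi^-,\psi^+), & \|\psi\vee\chi\|&:=(\psi^+\cup\chi^+,\ \psi^-\cap\chi^-),
\end{align*}
\begin{align*}
(\psi\to\chi)^+&:=\{w\mid(\forall v\geq w)(v\in\psi^+\text{ implies }v\in\chi^+)\},\\
(\psi\to\chi)^-&:=\psi^+\cap\chi^-,\\
(\psi\boxto\chi)^+&:=\{w\mid(\forall v\geq w)(\forall u)(v\mathrel{R_{\|\psi\|}}u\text{ implies }u\in\chi^+)\},\\
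(\psi\boxto\chi)^-&:=\{w\mid(\exists u)(w\mathrel{R_{\|\psi\|}}u\text{ and }u\in\chi^-)\}.
\end{align*}
Thus $w$ verifies $\psi\diamondto\chi$ iff some $R_{\|\psi\|}$-successor of $w$ verifies $\chi$. For $\Gamma,\Delta\subseteq\Lan$, we write $\Gamma\models\Delta$ iff, in every model, each world that verifies all members of $\Gamma$ verifies some member of $\Delta$. The logic $\mathsf{N4CK}$ is this relation.

\begin{lemma}\label{L:mon}
In every model, $\phi^+$ and $\phi^-$ are upward-closed for all $\phi\in\Lan$.
\end{lemma}
\begin{proof}
By induction on $\phi$. For $(\psi\to\chi)^+$ and $(\psi\boxto\chi)^+$ use the transitivity of $\leq$; for $(\psi\boxto\chi)^-$ use \eqref{c1} and IH. The other cases hold because unions and intersections of upward-closed sets are upward-closed.
\end{proof}

\subsection{Axiomatization}\label{sub:ax}

The system $\Sys$ of \cite{n4ck} adds to $\mathbb{IL}^+$ the following schemes and rules:
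\begin{align}
\sn\sn\phi&\leftrightarrow\phi\label{An1}\tag{An1}\\
\sn(\phi\wedge\psi)&\leftrightarrow(\sn\phi\vee\sn\psi)\label{An2}\tag{An2}\\
\sn(\phi\vee\psi)&\leftrightarrow(\sn\phi\wedge\sn\psi)\label{An3}\tag{An3}\\
\sn(\phi\to\psi)&\leftrightarrow(\phi\wedge\sn\psi)\label{An4}\tag{An4}\\
((\phi\boxto\psi)\wedge(\phi\boxto\chi))&\Leftrightarrow(\phi\boxto(\psi\wedge\chi))\label{A1}\tag{A1}\\
(\sn(\phi\boxto\psi)\wedge(\phi\boxto\chi))&\to\sn(\phi\boxto(\psi\vee\sn\chi))\label{A2}\tag{A2}\\
((\phi\diamondto\psi)\to(\phi\boxto\chi))&\to(\phi\boxto(\psi\to\chi))\label{A3}\tag{A3}\\
\phi&\boxto(\psi\to\psi)\label{A4}\tag{A4}\\
\phi\Leftrightarrow\psi\ &\big/\ (\phi\boxto\chi)\Leftrightarrow(\psi\boxto\chi)\label{RA}\tag{RA$\Box$}\\
\phi\leftrightarrow\psi\ &\big/\ (\chi\boxto\phi)\leftrightarrow(\chi\boxto\psi)\label{RC1}\tag{RC$\Box$1}\\
\sn\phi\leftrightarrow\sn\psi\ &\big/\ \sn(\chi\boxto\phi)\leftrightarrow\sn(\chi\boxto\psi)\label{RC2}\tag{RC$\Box$2}
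\end{align}
From now on, provability, theories and $\vdash$ refer to $\Sys$. Whenever an antecedent $\phi$ is fixed, we write
\[
\Box\alpha:=\phi\boxto\alpha,\qquad\Diamond\alpha:=\phi\diamondto\alpha=\sn\Box\sn\alpha .
\]
We begin with soundness.

\begin{lemma}\label{L:sound}
The formulas verified at a given world of a model form a prime theory.
\end{lemma}
\begin{proof}
Primeness and closure under MP are immediate, so we show that provable formulas are verified everywhere. By Lemma \ref{L:mon}, the verification clauses for $\wedge,\vee,\to$ are those of an intuitionistic Kripke model, which takes care of $\mathbb{IL}^+$. Next, $\alpha\to\beta$ is verified everywhere iff $\alpha^+\subseteq\beta^+$. Hence $\alpha\leftrightarrow\beta$ is verified everywhere iff $\alpha^+=\beta^+$, and $\alpha\Leftrightarrow\beta$ iff $\|\alpha\|=\|\beta\|$. Now \eqref{An1}--\eqref{An4}, \eqref{A1} and \eqref{A4} can be read off the clauses. The three conditional rules are sound because, for $\star\in\{+,-\}$, the set $(\alpha\boxto\beta)^\star$ depends only on $\|\alpha\|$ and $\beta^\star$.

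For the two remaining axioms let $S:=R_{\|\phi\|}$. As for \eqref{A2}, if $w$ verifies $\sn\Box\psi$ and $\Box\chi$, then some $S$-successor of $w$ falsifies $\psi$. It also verifies $\chi$, and so falsifies $\psi\vee\sn\chi$. As for \eqref{A3}, let $w$ verify $\Diamond\psi\to\Box\chi$, and let $w\leq v\mathrel{S}u\leq u'\in\psi^+$. By \eqref{c2}, $v'\mathrel{S}u'$ for some $v'\geq v$. Then $v'$ verifies $\Diamond\psi$, hence also $\Box\chi$, and so $u'\in\chi^+$, as required.
\end{proof}

For completeness we need a few elementary principles, which are derived in Appendix \ref{A:1}.

\begin{lemma}\label{L:theorems}
For every antecedent $\phi$ and all $\alpha,\beta\in\Lan$:
\begin{align}
&\text{if }\alpha\vdash\beta,\text{ then }\Box\alpha\vdash\Box\beta;\label{RMb}\tag{RM$\Box$}\\
&\text{if }\alpha\vdash\beta,\text{ then }\Diamond\alpha\vdash\Diamond\beta;\label{RMd}\tag{RM$\Diamond$}\\
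&\sn\Box\alpha\eqv\Diamond\sn\alpha;\label{T1}\tag{T1}\\
&\Diamond(\alpha\vee\beta)\eqv\Diamond\alpha\vee\Diamond\beta;\label{T2}\tag{T2}\\
&\Diamond(\alpha\to\beta)\wedge\Box\alpha\vdash\Diamond\beta.\label{T3}\tag{T3}
\end{align}
\end{lemma}

Given an antecedent $\phi$ and a theory $T$, set $\Box^{-1}T:=\{\alpha\mid\Box\alpha\in T\}$ and $\Diamond^{-1}T:=\{\alpha\mid\Diamond\alpha\in T\}$. For prime theories $x,y$ define
\[
x\mathrel{S_\phi}y\quad\text{iff}\quad\Box^{-1}x\subseteq y\subseteq\Diamond^{-1}x .
\]
The next lemma is the core of the proof. It says that if one of these two inclusions holds, then the other can be secured by enlarging a theory.

\begin{lemma}\label{L:exist}
Fix an antecedent $\phi$ and a theory $T$.
\begin{enumerate}
\item If $x$ is a prime theory and $T\subseteq\Diamond^{-1}x$, then $x\mathrel{S_\phi}y$ for some prime theory $y\supseteq T$.
\item If $y$ is a prime theory and $\Box^{-1}T\subseteq y$, then $x\mathrel{S_\phi}y$ for some prime theory $x\supseteq T$.
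\end{enumerate}
\end{lemma}
\begin{proof}
(Part 1) $T$ is disjoint from $\Delta:=\{\beta\mid\Diamond\beta\notin x\}$. By \eqref{T2} and the primeness of $x$, this set is closed under $\vee$, hence directed. If $\Box\alpha\in x$ and $\beta\in\Delta$, then $\alpha\to\beta\in\Delta$ by \eqref{T3}. So $\Delta$ absorbs every $\alpha\in\Box^{-1}x$, and Lemma \ref{L:absorb} gives the required $y$.

(Part 2) $T$ is disjoint from $\Delta:=\{\Box\beta\mid\beta\notin y\}$. This set is directed by \eqref{RMb}, since $\beta_1,\beta_2\notin y$ implies $\beta_1\vee\beta_2\notin y$. If $\alpha\in y$ and $\beta\notin y$, then $\Box(\alpha\to\beta)\in\Delta$, and $\Diamond\alpha\to\Box\beta\vdash\Box(\alpha\to\beta)$ by \eqref{A3}. So $\Delta$ absorbs $\Diamond\alpha$ for every $\alpha\in y$, and Lemma \ref{L:absorb} gives the required $x$.
\end{proof}

Let $[\phi]$ be the set of prime theories containing $\phi$, and let $|\phi|:=([\phi],[\sn\phi])$.

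\begin{definition}\label{D:canon}
The \emph{canonical model} $\M_c$ has the prime theories as its worlds and $\subseteq$ as its pre-order. We set $(V^+(p),V^-(p)):=|p|$ for $p\in Var$ and $R_{|\phi|}:=S_\phi$ for $\phi\in\Lan$. All other relations $R_{(X,Y)}$ are empty.
\end{definition}

\begin{lemma}\label{L:model}
$\M_c$ is a well-defined Nelsonian conditional model.
\end{lemma}
\begin{proof}
Suppose that $|\phi|=|\psi|$. By Corollary \ref{C:lind}, $\phi\eqv\psi$ and $\sn\phi\eqv\sn\psi$, so $\phi\Leftrightarrow\psi$ is provable. Applying \eqref{RA} with the consequents $\alpha$ and $\sn\alpha$, we get $(\phi\boxto\alpha)\eqv(\psi\boxto\alpha)$ and $(\phi\diamondto\alpha)\eqv(\psi\diamondto\alpha)$ for every $\alpha$. Hence $S_\phi=S_\psi$, and $R$ is well-defined.

There is at least one world, namely $\Lan$, and every $[\phi]$ is upward-closed. Empty relations satisfy \eqref{c1} and \eqref{c2}, so let $x\mathrel{S_\phi}y$. If $x\subseteq x'$, then $y\subseteq\Diamond^{-1}x'$, and Lemma \ref{L:exist}.1 with $T:=y$ yields \eqref{c1}. If $y\subseteq y'$, then $\Box^{-1}x\subseteq y'$, and Lemma \ref{L:exist}.2 with $T:=x$ yields \eqref{c2}.
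\end{proof}

Lemma \ref{L:exist} also supplies the witnesses for the truth lemma:

\begin{lemma}\label{L:truth}
In $\M_c$ we have $\|\theta\|=|\theta|$ for every $\theta\in\Lan$.
\end{lemma}
\begin{proof}
By induction on $\theta$. The basis holds by definition.

\emph{Propositional connectives}. Since the worlds are prime theories, we have $[\alpha\wedge\beta]=[\alpha]\cap[\beta]$ and $[\alpha\vee\beta]=[\alpha]\cup[\beta]$. Together with \eqref{An1}--\eqref{An4} and IH, this settles $\sn$, $\wedge$, $\vee$ and the falsification of $\to$. As for the verification of $\to$, \eqref{DT} and Corollary \ref{C:lind} show that $\psi\to\chi\in x$ iff every prime theory including $x\cup\{\psi\}$ contains $\chi$.

Now let $\theta=\phi\boxto\chi=\Box\chi$. By IH, $R_{\|\phi\|}=S_\phi$ and $\|\chi\|=([\chi],[\sn\chi])$.

\emph{Verification}. If $\Box\chi\in x\subseteq x'\mathrel{S_\phi}y$, then $\chi\in y$; so $\Box\chi\in x$ implies that $x$ verifies $\Box\chi$. Suppose that $\Box\chi\notin x$. The set $\Box^{-1}x$ is non-empty by \eqref{A4}, is closed under $\wedge$ by \eqref{A1}, and contains the consequences of each of its members by \eqref{RMb}. It is thus a theory omitting $\chi$, and Corollary \ref{C:lind} extends it to a prime theory $y$ omitting $\chi$. By Lemma \ref{L:exist}.2, $x'\mathrel{S_\phi}y$ for some $x'\supseteq x$, so $x$ does not verify $\Box\chi$.

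\emph{Falsification}. By \eqref{T1}, we must show that $\Diamond\sn\chi\in x$ iff some $S_\phi$-successor of $x$ contains $\sn\chi$. From right to left, this holds by the definition of $S_\phi$. Conversely, if $\Diamond\sn\chi\in x$, then $Th(\sn\chi)\subseteq\Diamond^{-1}x$ by \eqref{RMd}, and Lemma \ref{L:exist}.1 gives the successor.
\end{proof}

We can now deduce \cite[Theorem 1]{n4ck}:

\begin{theorem}\label{T:main}
For all $\Gamma,\Delta\subseteq\Lan$, we have $\Gamma\models\Delta$ iff $\Gamma\vdash\Delta$. That is, $\Sys$ is sound and strongly complete for $\mathsf{N4CK}$.
\end{theorem}
\begin{proof}
($\Leftarrow$) If $\Gamma\vdash\Delta$, then every prime theory including $\Gamma$ meets $\Delta$. So $\Gamma\models\Delta$ by Lemma \ref{L:sound}.

($\Rightarrow$) If $\Gamma\nvdash\Delta$, then Corollary \ref{C:lind} gives a prime theory $x\supseteq\Gamma$ disjoint from $\Delta$. By Lemmas \ref{L:model} and \ref{L:truth}, $x$ is a world of a model at which every member of $\Gamma$, and no member of $\Delta$, is verified.
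\end{proof}

The case $\Delta=\emptyset$ needs no separate treatment: the world obtained is then $\Lan$. Since derivations are finite, compactness also follows:

\begin{corollary}
If $\Gamma\models\Delta$, then $\Gamma'\models\Delta'$ for some finite $\Gamma'\subseteq\Gamma$ and $\Delta'\subseteq\Delta$.
\end{corollary}

\begin{remark}
The variant $\mathsf{N4CK}'$ of \cite[Remarks 1 and 2]{n4ck} indexes the relations by $\phi^+$ instead of $\|\phi\|$, and its calculus allows the weaker premise $\phi\leftrightarrow\psi$ in \eqref{RA}. Our proof covers it as well. The stronger rule is sound because $\|\phi\boxto\chi\|$ now depends on $\phi$ only through $\phi^+$. The rule also makes $[\phi]=[\psi]$ sufficient for $S_\phi=S_\psi$, so we may set $R_{[\phi]}:=S_\phi$ in Definition \ref{D:canon}. Nothing else changes.
\end{remark}

\section{Relations with other proofs}\label{S:other}

\subsection{Conditional logics}

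Up to notation, $\M_c$ is the model of \cite{n4ck}. The argument that $R$ is well-defined comes from there, and the principles in Lemma \ref{L:theorems} are variants of some of those in \cite[Lemma 4]{n4ck}. Our remark that $\Box^{-1}x$ is a theory corresponds to \cite[Lemma 6.3]{n4ck}. The saving concerns the main body of that proof, which consists of four further consistency arguments and the constructions based on them:

\begin{center}
\begin{tabular}{lll}
Purpose & In \cite{n4ck} & Here\\\hline
condition \eqref{c1} & Lemma 7.8 & Lemma \ref{L:exist}.1\\
falsification of $\boxto$ & Lemma 6.4 & Lemma \ref{L:exist}.1\\
condition \eqref{c2} & Lemma 7.9 & Lemma \ref{L:exist}.2\\
verification of $\boxto$ & within Lemma 11 & Lemma \ref{L:exist}.2
\end{tabular}
\end{center}

Each of the four assumes that finitely many required formulas entail a disjunction of forbidden ones, merges the finite lists into single formulas, and carries the entailment across the conditional by a formal derivation. In Lemma \ref{L:exist}, the formulas required beyond $T$ are never adjoined, so their joint consistency is never at issue. They are checked one at a time, each by a single appeal to \eqref{T3} or \eqref{A3}.

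That this removes work can be seen from the hypotheses used. Part 1 needs no property of $\Box$ besides \eqref{T3}, and Part 2 needs no property of $\Diamond$ besides \eqref{A3}. The corresponding consistency arguments need, in addition, the principles that merge several $\Box$-formulas, or several $\Diamond$-formulas, into one.

\subsection{Modal logics}

For a fixed antecedent, \eqref{T3} and \eqref{A3} are Fischer Servi's connecting axioms for the intuitionistic modal logic $\mathsf{IK}$, and $S_\phi$ is the usual canonical relation for that logic \cite{fs,simpson,celani}. For Nelsonian modal logics see \cite{ow} and, with different truth and frame conditions, the recent paper \cite{sv}. Viewing the canonical relation as the intersection of a $\Box$-half and a $\Diamond$-half, and recovering each half from the whole, is familiar from positive modal logic and duality theory \cite{dunn,cj,prenosil}. We therefore claim no novelty for the statement of Lemma \ref{L:exist} in the modal setting.

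Apart from its clause on absorption, Lemma \ref{L:absorb} is the prime filter theorem with its textbook proof. Maximality has also been used before to obtain more than primeness. In the proof of the Existence Lemma of \cite{bggo}, which concerns a logic weaker than $\mathsf{IK}$, a maximal theory omitting one formula $\Box\beta$ is shown to contain certain $\Diamond$-formulas, and a successor is then built by a second maximality argument; see also \cite[Section 7]{bg1}. Worlds that are maximal with respect to one implication or one $\Box$-formula are used in \cite[Section 6]{bg2}. What we add is the absorption condition for arbitrary directed sets, together with the observation that each connecting axiom provides an instance of it. This lets a single maximality argument serve the whole proof.

\section{Conclusion and future work}\label{S:concl}

We have proved the soundness and strong completeness of $\Sys$ from Zorn's lemma and elementary facts about positive intuitionistic logic. The proof also displays the role of the two linking axioms. Axiom \eqref{A2} makes a maximal theory inside $\Diamond^{-1}x$ a successor of $x$, and axiom \eqref{A3} makes a maximal theory $x$ with $\Box^{-1}x\subseteq y$ a predecessor of $y$.

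Once \eqref{RMb}, \eqref{T2}, \eqref{T3} and \eqref{A3} are available, Lemma \ref{L:exist} makes no use of strong negation. It can therefore be reused for other conditional or modal systems extending $\mathbb{IL}^+$ in which these principles hold. It would be interesting to know which further frame conditions can be established by absorption.

\appendix

\section{Proof of Lemma \ref{L:theorems}}\label{A:1}

\eqref{RMb}: If $\alpha\vdash\beta$, then $\alpha\eqv\alpha\wedge\beta$. So $\Box\alpha\vdash\Box(\alpha\wedge\beta)\vdash\Box\beta$ by \eqref{RC1} and \eqref{A1}.

\medskip\noindent
For the other items, note that $\sn\gamma\eqv\delta$ implies $\sn\gamma\eqv\sn\sn\delta$ by \eqref{An1}. Hence \eqref{RC2} gives:
\begin{equation}\label{E:dual}
\text{if }\sn\gamma\eqv\delta,\text{ then }\sn\Box\gamma\eqv\Diamond\delta .
\end{equation}

\noindent\eqref{T1}: Take $\gamma:=\alpha$ and $\delta:=\sn\alpha$ in \eqref{E:dual}.

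\medskip\noindent\eqref{T2}: Using that \eqref{A1} is a strong equivalence, we have
\begin{align*}
\Diamond(\alpha\vee\beta)&\eqv\sn\Box(\sn\alpha\wedge\sn\beta)&&\text{\eqref{E:dual}, \eqref{An1}, \eqref{An2}}\\
&\eqv\sn(\Box\sn\alpha\wedge\Box\sn\beta)&&\text{\eqref{A1}}\\
&\eqv\Diamond\alpha\vee\Diamond\beta&&\text{\eqref{An2}}
\end{align*}

\noindent\eqref{RMd}: If $\alpha\vdash\beta$, then $\sn\sn(\alpha\vee\beta)\eqv\beta$. So $\Diamond\alpha\vdash\Diamond(\alpha\vee\beta)\vdash\Diamond\beta$, by \eqref{T2} and by \eqref{E:dual} with $\gamma:=\sn(\alpha\vee\beta)$.

\medskip\noindent\eqref{T3}: We have
\begin{align*}
\Diamond(\alpha\to\beta)\wedge\Box\alpha&\vdash\sn\Box(\sn(\alpha\to\beta)\vee\sn\alpha)&&\text{\eqref{A2}}\\
&\vdash\Diamond((\alpha\to\beta)\wedge\alpha)&&\text{\eqref{E:dual}, \eqref{An1}, \eqref{An3}}\\
&\vdash\Diamond\beta&&\text{\eqref{RMd}}
\end{align*}

\end{document}
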